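\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\msc}{\textsc{msc}\xspace}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathcal L}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\ }

\title{Minimum Scan Cover in Bipartite Graphs:\\ A Tight Factor of 2 for Separated Point Sets\\ and a 2.7-Approximation in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Minimum Scan Cover with Angular Costs} (\msc), the vertices of a geometric graph carry antennas that rotate at bounded speed. The two ends of every edge must point at each other at some moment, and the makespan is to be minimized. For bipartite graphs in the plane, Fekete, Kleist, and Krupke gave a $4.5$-approximation and proved that factors below $1.5$ are NP-hard.

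We improve both bounds. We show that every factor below $2$ is NP-hard, even if a line separates the two vertex classes, and we give a matching $2$-approximation for such instances. For all bipartite graphs in the plane we obtain the factor $\min\{2.7,\;2+\OPT/120^\circ\}$, which is best possible in the limit of small scan times. The hardness proof starts from the recent theorem that coloring $3$-colorable graphs with any constant number of colors is NP-hard.
\end{abstract}

\section{Introduction}

Two satellites that communicate through narrow beams have to aim at each other, and aiming at a new partner takes time. Fekete, Kleist, and Krupke~\cite{FKK} introduced \textsc{Minimum Scan Cover} to model the resulting scheduling task. They tied the problem to graph coloring, which excludes constant approximation factors for general graphs. Bipartite graphs have no such obstruction, and their schedules are the building blocks of the algorithms in~\cite{FKK} for other graphs in the plane. For this basic case, the best achievable factor was known to lie between $1.5$ and $4.5$.

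In this paper, we narrow this range to $[2,2.7]$. If the two vertex classes lie on different sides of a line, we close the gap: the answer is $2$.

\subsection{Problem Definition: Minimum Scan Cover}

An instance of \msc in 2D is a graph $G=(P,E)$ on a finite set $P\subset\mathbb R^2$. For adjacent edges $e,e'$, let $\alpha(e,e')\in[0^\circ,180^\circ]$ be the angle at their common vertex. A \emph{scan cover} is a map $S\colon E\to\mathbb R_{\ge0}$ with
\[
|S(e)-S(e')|\ge\alpha(e,e')\qquad\text{for all adjacent edges }e,e'.
\]
Its \emph{scan time} is $\max_e S(e)$, and $\OPT$ is the minimum scan time.

All our instances are bipartite, with classes $P_1$ and $P_2$. An instance is \emph{separated} if a line separates $P_1$ from $P_2$. The \emph{direction} $\theta(e)\in\mathbb R/360^\circ\mathbb Z$ of an edge is taken from its end in $P_1$ to its end in $P_2$. At vertices of either class, $\alpha(e,e')$ is the distance of $\theta(e)$ and $\theta(e')$ on the circle; this is the alternate-angle observation of~\cite{FKK}. As in that paper, algorithms compute with angles exactly.

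\subsection{Overview of Results and Organization}

In Section~\ref{sec:hard}, we prove that no factor below $2$ can be achieved for separated instances unless $P=NP$ (Theorem~\ref{thm:hard}). The proof has three parts. Antennas that have to turn together for a moment whenever they meet need twice the time (Lemma~\ref{lem:together}). This behavior can be enforced by conflicts that tiny delays would resolve (Lemma~\ref{lem:requests}). Finally, choosing such delays is a coloring problem.

In Section~\ref{sec:alg}, we give a $2$-approximation for separated instances (Theorem~\ref{thm:sep}) and a $\min\{2.7,\,2+\OPT/120^\circ\}$-approximation for all bipartite instances (Theorem~\ref{thm:general}). This section can be read on its own.

\subsection{Related Work}

To our knowledge, the bounds of $1.5$ and $4.5$ from~\cite{FKK} have not been improved before. That paper also shows that separated instances can be scanned within $180^\circ$. Buchin et al.~\cite{B+} study two variants that minimize the total rotation or the largest rotation of a vertex. They give $2$-approximations for bipartite graphs and solve separated instances exactly. Waiting is free in these variants, so the results do not bound the makespan. Their observation that cutting a sweep at most doubles the rotation of a vertex is a relative of our Lemma~\ref{lem:sweep}.

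Our source of hardness is the following result, taken from a recent preprint.

\begin{theorem}[Fei, Minzer, and Wang~\cite{FMW}]\label{thm:FMW}
For every fixed $k\ge3$, it is NP-hard to distinguish $3$-colorable graphs from graphs that are not $k$-colorable.
\end{theorem}

It follows from their proof of the $4$-to-$1$ Games Conjecture through earlier reductions, see Guruswami and Sandeep~\cite{GS}; it is also implied by the preprint~\cite{OAI}. Mastrolilli and Svensson~\cite{MS} used coloring gaps and a hierarchy of time scales for the hardness of shop scheduling. Coloring a vertex by the entire behavior of its gadget is a standard device for promise constraint satisfaction~\cite{BBKO}. We borrow both ideas.

\section{No Approximation Better than 2 for Bipartite Graphs in 2D}\label{sec:hard}

Throughout this section we fix $T\in(1,2)$, a number $\eps>0$, and a number $W$ that is large in terms of $T$. We first work with an idealized, infinite instance. A \emph{trajectory} is a $1$-Lipschitz map $[0,T]\to[0,W+1]$; it describes the heading of an antenna over time. With the maximum norm, the trajectories form a compact metric space $\Lip$. Two trajectories \emph{meet at $\theta$} if they take the value $\theta$ at the same time.

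We write $|\cdot|$ for Lebesgue measure and use the following standard facts~\cite{EG,Ke}. A Lipschitz function $f$ satisfies the area formula
\[
\int\#\{\tau\in J: f(\tau)=\theta\}\,d\theta=\int_J|f'|.
\]
Hence it maps null sets to null sets, and it visits almost every value finitely often, always with a nonzero derivative. Two Lipschitz functions have equal derivatives at almost all times at which they agree. A compact relation between Polish spaces has a Borel selection. A Borel relation has a Lebesgue measurable selection (Jankov--von Neumann), which is Borel after a change on a null set.

\subsection{Turning Together Takes Twice the Time}

The motions $U_a(\tau)=a+\tau$ and $D_b(\tau)=b-\tau$ cross at $(a+b)/2$ within one unit of time whenever $b-2\le a\le b$. Our first lemma says that time $T<2$ does not suffice if they must move in the same direction when they meet.

\begin{lemma}\label{lem:together}
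There are no Borel families of trajectories $(U_a)_{a\in[0,W]}$ and $(D_b)_{b\in[2,W]}$ with the following properties.
\begin{enumerate}
\item[(a)] For almost every $b$, the trajectory $D_b$ meets $U_b$ at $b$ and meets $U_{b-2}$ at $b-1$.
\item[(b)] For almost every $(a,b)$ with $b-2<a<b$, the trajectories $U_a$ and $D_b$ meet at $(a+b)/2$ at a time at which they have the same nonzero derivative.
\end{enumerate}
\end{lemma}

The idea is that at each meeting in (b), one partner moves against its overall direction and therefore passes that place three times. This doubles the average time. It fails for meetings that take place before the partners have visited their starting points, or after they have visited their end points. Most of the proof shows that such meetings cause an equal loss elsewhere.

\begin{proof}
Suppose that such families exist. We call the $U_a$ and $D_b$ \emph{agents}, with \emph{origins} $a$ and $b$. The \emph{height} $h_v(\tau)$ of an agent $v$ is $U_a(\tau)-a$ or $b-D_b(\tau)$, respectively. By (a), we can fix times $s_v$ and $e_v$ with $h_v(s_v)=0$ and $h_v(e_v)=1$, such that $U_b$ and $D_b$ have the same $s_v$, and $U_{b-2}$ and $D_b$ have the same $e_v$.

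For each pair in (b), we fix one time $\tau$ as described there and call the pair a \emph{meeting}. At this time both agents have height $t=(b-a)/2$. One of them moves \emph{forward} ($h'>0$) and the other \emph{backward} ($h'<0$). All choices are made measurably. After discarding a null set of origins, every agent has exactly one meeting at almost every height in $(0,1)$. Sets of meetings are measured by $da\,dt=db\,dt$.

Agents near the ends of $[0,W]$ lack some of their partners. Every step below involves bounded amounts per agent and origins at bounded distance. Thus the ends change each total by $O(1)$, independently of $W$, and we otherwise ignore them.

\step{Step 1: Orientation}
If $h_v(\tau)<1-T/2$, then $|\tau-e_v|>T/2$. For $s_v<e_v$ we have $e_v\ge1$, so $\tau<T/2$. For $e_v<s_v$ we have $e_v\le T-1$, so $\tau>T/2$. Hence two agents with a meeting of height less than $1-T/2$ agree on the order of $s_v$ and $e_v$. The strip $0<b-a<2-T$ is open and connected, so almost all agents agree. Reversing time if necessary, we assume $s_v<e_v$. We call $[s_v,e_v]$ the \emph{main phase} of $v$ and set
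\[
c_v:=s_v/2\le (T-1)/2<1/2 .
\]
This number depends only on the origin of $v$. The situation is symmetric under the \emph{reversal} $(\tau,t)\mapsto(T-\tau,1-t)$.

\step{Step 2: Payments}
An agent $v$ \emph{covers} one of its meetings if $t\le c_v$. It \emph{pays} for the meeting in each of the following cases:
\begin{itemize}
\item $t\le c_v$ or $1-t\le(T-e_v)/2$;
\item $\tau$ lies in the main phase of $v$, and $v$ moves backward or $\tau\ge3t$ or $T-\tau\ge3(1-t)$.
\end{itemize}
We claim that $v$ pays for heights of measure at most $(T-1)/2$. Consider only visits in the main phase. Let $t_-$ be the supremum of the heights $t\in[0,1]$ whose first visit is at time at least $3t$. Let $t_+$ be the infimum of those whose last visit is at time at most $T-3(1-t)$. All visits satisfy $s_v+t\le\tau\le T-1+t$, so $c_v\le t_-<1/2$. By symmetry, $(T-e_v)/2\le1-t_+<1/2$.

Heights in $(t_-,t_+)$ are visited only during $[3t_-,\,T-3(1-t_+)]$, and almost all of them an odd number of times. Those for which $v$ pays are visited more than once. If they have measure $n$, the area formula gives
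\[
T-3t_--3(1-t_+)\ \ge\ (t_+-t_-)+2n .
\]
Thus $t_-+(1-t_+)+n\le(T-1)/2$, which proves the claim.

Let $N_i$ be the measure of the meetings with exactly $i$ paying agents. Then $N_0+N_1+N_2=W-O(1)$ and $N_1+2N_2\le(T-1)W$. Hence $N_0-N_2\ge(2-T)W-O(1)$. For large $W$, we get a contradiction by showing
\begin{equation}\label{eq:goal}
N_0\le N_2+O(1).
\end{equation}

\step{Step 3: Premature meetings}
We describe a height $t$ at time $\tau$ by
\[
X=(t+\tau)/2,\qquad Y=(t-\tau)/2,\qquad\text{so that } t=X+Y,\quad \tau=X-Y .
\]
Along the trajectory of an agent $v$ we have
\begin{equation}\label{eq:mono}
X'\ge\max\{h_v',0\}\qquad\text{and}\qquad -Y'\ge\max\{-h_v',0\}.
\end{equation}
In particular, $X\le c_v$ up to time $s_v$, and $Y\le-c_v$ from then on. A meeting is \emph{premature} if $Y>0$. It then precedes the main phases of both agents.

At an unpaid meeting, the backward agent $v$ is outside its main phase. If $\tau<s_v$, then $t>c_v\ge X$, so the meeting is premature. The case $\tau>e_v$ is the reversal of this one. Call a meeting \emph{double} if both agents pay for it and at least one covers it. Double meetings have height less than $1/2$, and their counterparts under reversal have height greater than $1/2$. Therefore \eqref{eq:goal} follows from this statement and its reversal:
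\begin{equation}\label{eq:corner}
|\{\text{premature meetings covered by neither agent}\}|\ \le\ |\{\text{double meetings}\}|+O(1).
\end{equation}

We need the following implication, where $z$ is the partner of $v$:
\begin{equation}\label{eq:single}
\begin{gathered}
\text{if $v$ covers a meeting that is neither premature nor double,}\\
\text{then } X<2t \text{ and } c_z\le c_v-t .
\end{gathered}
\end{equation}
Indeed, $z$ does not pay, so $X\ge t>c_z$ and thus $\tau>s_z$. Suppose that $\tau>e_z$, so $\tau\ge2-t$. Then $e_v\ge\tau$ gives $T\ge3-2t>2$, and $e_v<\tau$ gives $T\ge s_v+2-t\ge2$. Both are false. Hence $z$ is in its main phase. As it does not pay, $\tau<3t$, that is, $X<2t$. Since $3t\le s_v+t$, it follows that $\tau<s_v$. So $t=X+Y\le c_v-c_z$, proving~\eqref{eq:single}.

Let $m_v\le c_v$ be the supremum of $X$ over the premature meetings of $v$, or $0$ if there are none. The \emph{pool} of $v$ consists of its meetings of height at most $m_v/2$. By~\eqref{eq:mono}, the premature meetings of $v$ precede all others, so the others have $X\ge m_v$. By~\eqref{eq:single}, every meeting in a pool is premature or double.

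\step{Step 4: Initial discharging}
We prove \eqref{eq:corner} by discharging. Each double meeting receives charge $1$, each premature meeting covered by neither agent receives $-1$, and all other meetings receive $0$. Charges are densities with respect to the measure on meetings. We move them until no meeting and no agent has negative charge.

An agent $v$ is \emph{low} if it has a premature meeting of height at most $c_v/2$. A meeting covered by $v$ \emph{supports} $v$ if it is double, or if it is premature and $v$ is not low. Every agent takes $1/2$ from each meeting that supports it. Afterwards only premature meetings can have negative charge, namely a deficit of at most $1/2$ for each agent that does not cover them.

A low agent $v$ gives $1$ to each of its premature meetings that it does not cover. To see that it can afford this, let $t_0\le c_v/2$ be the infimum of the heights of its premature meetings. A premature meeting with $t>c_v$ has $X\ge t/2>c_v/2$. It therefore comes after every premature meeting of height $t'\le c_v/2$, and \eqref{eq:mono} gives $Y\le t'/2$. Thus $c_v<t\le m_v+t_0/2$, and these heights have measure at most $\min\{t_0/2,\,m_v/4\}$. On the other hand, all meetings of $v$ of height less than $\min\{t_0,\,m_v/2\}$ are double, so $v$ has taken at least this amount.

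A premature meeting covered by a low agent has no deficit. This settles all meetings with a low agent. For any other agent $v$, the whole pool is double, and $v$ has taken $m_v/4$ from it.

\step{Step 5: Rules for the remaining premature meetings}
Consider a premature meeting $p$ with coordinates $(X,Y)$ and height $t$, whose forward agent $F$ and backward agent $B$ are not low. Note that $X\le m_F\le c_F$ and $X\le m_B\le c_B$.

The rules rest on an alternative. Let $\{v,v'\}=\{F,B\}$, where $v$ does not cover $p$. Write $t=t_1+t_2$ with $0<t_1\le c_v$ and $0<t_2\le m_{v'}/2$. The partner of $v$ at height $t_1$ and the partner of $v'$ at height $t_2$ have the same origin, and hence the same value $c_z$. Suppose that the meeting of $v$ at height $t_1$ does not support $v$. Then \eqref{eq:single} gives $c_z\le c_v-t_1<t_2$. So the meeting of $v'$ at height $t_2$, which lies in the pool of $v'$, is covered only by $v'$. It still holds a charge of $1/2$, which we call its \emph{reserve}. To \emph{draw on $(v,t_1)$} means to take charge from $v$ if its meeting at height $t_1$ supports it, and from this reserve otherwise.

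We call $p$ \emph{early} if $X\le2Y$ and \emph{late} otherwise. The \emph{late period} of an agent is the smallest closed time interval that contains its late meetings. A late meeting $p$ is \emph{fresh} if $h_B>t$ at all earlier times of the late period of $B$. An early meeting receives $1/2$ from each of its agents. A late meeting $p$ receives the following.
\begin{enumerate}
\item[(R1)] It gets $1/4$ from $F$.
\item[(R2)] If $F$ does not cover $p$, it draws $1/2$ on $(F,X)$. Here $t_2=Y<m_B/2$.
\item[(R3)] If $B$ does not cover $p$ and $p$ is fresh, it draws $1/4$ on $(B,Y+X/2)$. Here $t_1<X\le c_B$ and $t_2=X/2\le m_F/2$.
\item[(R4)] If $B$ does not cover $p$ and $p$ is not fresh, it gets $1/4$ from $B$.
\end{enumerate}
In every case $p$ receives at least $1/2$ for each agent that does not cover it, so its deficit is removed.

\step{Step 6: Nothing is overdrawn}
Fix an agent $v$ that is not low. Let $\mu$ be the value of $X$ at the beginning of its late period, or $\mu=m_v$ if it has no late meetings. By~\eqref{eq:mono}, its early meetings have $X\le\mu$, and throughout its late period we have
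\[
\mu\le X\le m_v\qquad\text{and}\qquad Y\le\mu/2 .
\]
Also by~\eqref{eq:mono}, for every interval $J$, the forward meetings of $v$ with $X\in J$ have measure at most $|J|$, and so do its backward meetings with $Y\in J$. We check three sources of charge.

\emph{The amount $m_v/4$ from the pool} is used for early meetings, (R1), and (R4). Early meetings take place at times $\tau=X-Y\le\mu/2$. So they have measure at most $\mu/2$ and cost at most $\mu/4$. Each height at which $v$ gives under (R1) or (R4) is crossed upward during the late period. By~\eqref{eq:mono}, such heights have measure at most $m_v-\mu$, and they cost at most $(m_v-\mu)/4$.

\emph{The support from outside the pool} is used for draws that take charge from $v$. These have $t_1\ge t/2>c_v/2$, so the supporting meeting is indeed outside the pool. Under (R2), we have $t_1=X\ge\mu$, and the density used is at most $1/2$. Under (R3), we have $t_1=(t+Y)/2$. A fresh meeting is no higher than the start of the late period, so $t\le3\mu/2$ and $t_1\le\mu$. If one fresh meeting comes after another, then its height is smaller by some $d>0$, and $Y$ and $t_1$ are smaller by at least $d$. So the density used under (R3) is at most $1/4$. The two rules use heights on different sides of $\mu$, and neither exceeds the available $1/2$.

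\emph{The reserves in the pool of $v$} are used under (R2) when $v=B$, at heights $Y\le\mu/2$ and with density at most $1/2$. They are used under (R3) when $v=F$, at heights $X/2\ge\mu/2$ and with density at most $2\cdot1/4$. A meeting with a reserve lies in only one pool. Hence no reserve is exceeded.

This proves \eqref{eq:corner} and the lemma.
\end{proof}

\subsection{Conflicts That Tiny Delays Resolve}

Next, we enforce the conditions of Lemma~\ref{lem:together}. Think of several copies of the family $(U_a)$, where copy $i$ follows the motion $a+\tau$ with a tiny delay $\delta_i$. We consider tasks that an additional antenna can perform whenever these delays are suitably distinct.

A \emph{delay vector} is a vector $\delta\in[0,\eps]^r$ with
\[
\tfrac13\,\eps\,4^{-i}\ \le\ |\delta_i-\delta_j|\ \le\ 3\,\eps\,4^{-i}\qquad\text{for all } i<j .
\]
An \emph{event} is a pair $(a,\theta)$ with $a\in[0,W]$ and $\theta\in[a,a+1]$. A \emph{request} is a finite nonempty set of triples $(i,a,\theta)$, each consisting of an index $i\ge1$ and an event, with the following property. If $r$ is its largest index, then for every delay vector of length $r$, any two of its triples with $(i,a)\ne(i',a')$ satisfy
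\begin{equation}\label{eq:request}
\bigl|(\theta-a+\delta_i)-(\theta'-a'+\delta_{i'})\bigr|>|\theta-\theta'| .
\end{equation}
A family $(U_a)_{a\in[0,W]}$ of trajectories \emph{serves} a request if a single trajectory meets $U_a$ at $\theta$ for all its triples $(i,a,\theta)$. The indices play no role here: this models copies that all behave alike.

\begin{lemma}\label{lem:requests}
No family of trajectories serves all requests.
\end{lemma}

\begin{proof}
Suppose that $(U_a)$ does. We construct families as in Lemma~\ref{lem:together}.

\step{Step 1: Measurability}
The closure of $\{(a,U_a)\}$ in $[0,W]\times\Lip$ is compact, so it has a Borel selection $(\tilde U_a)$. Given a request, approximate each of its pairs $(a,\tilde U_a)$ by a pair $(a',U_{a'})$, and replace $(i,a,\theta)$ by $(i,a',\theta+a'-a)$. The inequalities \eqref{eq:request} are strict and the delay vectors form a compact set, so close approximations are again requests. By compactness of $\Lip$, the family $(\tilde U_a)$ serves the given request. We may therefore assume that $(U_a)$ is Borel.

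\step{Step 2: Shared tracks}
Among all unions $\Gamma$ of countably many graphs of trajectories $U_{a'}$, choose one that maximizes
\[
\int_0^W|\{\tau:(\tau,U_a(\tau))\in\Gamma\}|\,da .
\]
The union of a maximizing sequence attains the maximum. Adding one more graph gains nothing. Hence, for every $a'$ and almost every $a$,
\begin{equation}\label{eq:null}
\text{$U_a$ and $U_{a'}$ meet outside $\Gamma$ only at a null set of values $\theta$.}
\end{equation}
Let $\Gamma_K$ be the union of the first $K$ graphs; it is closed. Let $Z_a^K$ be the set of values that $U_a$ visits at a point of $\Gamma\setminus\Gamma_K$. The map
\[
a\longmapsto\bigl(a,\;U_a,\;(\mathbf 1_{Z_a^K})_{K\ge1}\bigr)\in[0,W]\times\Lip\times(L^1)^{\mathbb N}
\]
is a Borel map into a separable metric space. Thus almost every $a$ is \emph{typical}, meaning that every neighborhood of its image has a preimage of positive measure.

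Call $\theta\in(a,a+1)$ \emph{$K$-good for $a$} if, as $\eta\to0$,
\[
|\{\tau:|U_a(\tau)-\theta|\le2\eta\}|=O(\eta)\qquad\text{and}\qquad|Z_a^K\cap[\theta-\eta,\theta+\eta]|=o(\eta).
\]
A value that $U_a$ visits finitely often lies outside $Z_a^K$ for large $K$. By Lebesgue's differentiation theorem, almost every $\theta\in(a,a+1)$ is therefore $K$-good for some $K$. An event $(a,\theta)$ is \emph{regular} if $a$ is typical and, for some $K$, the value $\theta$ is a density point of the $K$-good values for $a$. We write $K(a,\theta)$ for the least such $K$. Almost every event is regular.

\step{Step 3: Forcing a meeting on $\Gamma_K$}
Let $a$ be typical, and let $\theta$ be $K$-good for $a$. We claim that there is an integer $m$ with the following property. For all small $\eta$ and all $\zeta\in(0,\eta)$, there are $a_1,\dots,a_m$ with $|a_k-a|<\zeta$ and $\|U_{a_k}-U_a\|<\zeta$, such that every trajectory $D$ that meets each $U_{a_k}$ at all values of $I=[\theta-\eta,\theta+\eta]$ has one of these meetings on $\Gamma_K$.

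Let $J=\{\tau:|U_a(\tau)-\theta|\le2\eta\}$, and choose $m$ such that $|J|<m\eta$ for all small $\eta$. For small $\eta$ we also have $|Z_a^K\cap I|<\eta/m$. Because $a$ is typical, a set of positive measure of parameters $a_k$ satisfies the two closeness conditions and $|Z_{a_k}^K\cap I|<\eta/m$. Pick $a_1,\dots,a_m$ from this set one by one, such that \eqref{eq:null} holds for every pair.

Suppose that none of the meetings of $D$ lies on $\Gamma_K$. The set $I\setminus\bigcup_kZ_{a_k}^K$ has measure at least $\eta$. At its values, all $m$ meetings lie outside $\Gamma$. By~\eqref{eq:null}, they take place at $m$ distinct times for almost all of these values, and all these times belong to $J$. The area formula gives $m\eta\le\int_J|D'|\le|J|$, a contradiction.

\step{Step 4: Constructing $D_b$}
For almost every $b\in[2,W]$, almost all events with $2\theta-a=b$ are regular. For all but countably many $b$, the pair $(b,U_b)$ is a limit of pairs $(a,U_a)$ with $a<b$, and $(b-2,U_{b-2})$ is a limit of such pairs with $a>b-2$. This is because $\Lip$ has a countable base and a set of reals has only countably many points that are isolated on one side. Fix $b$ with these properties.

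Take finitely many regular events $(a^\ell,\theta^\ell)$ with $2\theta^\ell-a^\ell=b$ and $b>a^1>\dots>a^n>b-2$, and let $K_\ell=K(a^\ell,\theta^\ell)$. We add two events and perturb the others, with arbitrarily small errors:
\begin{itemize}
\item add $(a^0,a^0)$, where $a^0$ is slightly smaller than $b$ and $U_{a^0}$ is close to $U_b$;
\item add $(a^{n+1},a^{n+1}+1)$, where $a^{n+1}$ is slightly larger than $b-2$ and $U_{a^{n+1}}$ is close to $U_{b-2}$;
\item for $\ell=n,\dots,1$, increase $\theta^\ell$ slightly to a $K_\ell$-good value, such that $\beta:=2\theta-a$ is strictly increasing along the $n+2$ events.
\end{itemize}
Any two of these events satisfy
\[
\bigl((\theta-a)-(\theta'-a')\bigr)^2-(\theta-\theta')^2=-(a-a')(\beta-\beta')>0 .
\]
Delays with indices at least $i$ differ by at most $3\eps4^{-i}$. So we can fix $i$ such that \eqref{eq:request} holds for all indices at least $i$ and all pairs of events that are close enough to two different ones of our $n+2$ events.

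Give the two added events the index $i$. Apply Step~3 to each of the other events, and replace it by all triples $(i+k,a_k,\theta')$ with $1\le k\le m$ and $\theta'\in I$. Within such a group, distinct indices have delays that differ by at least $\eps4^{-i-m}/3$. We choose $\eta$ and $\zeta$ so small that this exceeds $4\eta+2\zeta$, which implies \eqref{eq:request} within the group. For small $\eta$ and $\zeta$, every finite set of our triples is thus a request. By compactness of $\Lip$, one trajectory performs all these meetings. By Step~3, one meeting of group $\ell$ lies on $\Gamma_{K_\ell}$.

Now let all errors tend to zero. A limit trajectory meets $U_b$ at $b$ and $U_{b-2}$ at $b-1$, and it meets each $U_{a^\ell}$ at the original value $\theta^\ell$ on $\Gamma_{K_\ell}$. These conditions are closed, so by compactness one trajectory $D_b$ satisfies them for all regular events with $2\theta-a=b$ at once. In particular, $D_b$ satisfies condition (a) of Lemma~\ref{lem:together} and, for almost every $a\in(b-2,b)$, meets $U_a$ at $(a+b)/2$ on $\Gamma$. This is a Borel condition on $(b,D_b)$, so we can select a Borel family $(D_b)$ that satisfies it for almost every $b$.

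It remains to check (b). For a fixed trajectory and almost every $\theta$, at each visit to $\theta$ its derivative is nonzero and equals that of every graph of $\Gamma$ through this point. Apply this to each $U_a$ and each $D_b$. By Fubini's theorem, (b) holds, contradicting Lemma~\ref{lem:together}.
\end{proof}

A family serves a request \emph{within $\gamma$} if some trajectory $D$ has, for each triple $(i,a,\theta)$, a time $\tau$ with $|D(\tau)-\theta|\le\gamma$ and $|U_a(\tau)-\theta|\le\gamma$.

\begin{corollary}\label{cor:finite}
There are $\gamma>0$ and a finite set $\mathcal R$ of requests such that no family serves all requests of $\mathcal R$ within $\gamma$.
\end{corollary}

\begin{proof}
The families that serve a given request within a given $\gamma$ form a closed subset of the compact space $\Lip^{[0,W]}$. A family that does so for every $\gamma>0$ serves the request. By Lemma~\ref{lem:requests}, all these closed sets have empty intersection, and hence so do finitely many of them. Take the smallest $\gamma$ among these.
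\end{proof}

\subsection{Reduction from Coloring and Embedding in the Plane}

\begin{theorem}\label{thm:hard}
For every $C<2$, a $C$-approximation for \msc on separated bipartite instances in 2D implies $P=NP$. This remains true if $\OPT$ is at most any fixed positive angle.
\end{theorem}

\begin{proof}
Choose $T$ and $\eps$ such that $(T-\eps)/((1+\eps)^2+\eps)>C$, and take $\gamma$ and $\mathcal R$ from Corollary~\ref{cor:finite}. Let $A$ and $\Theta$ be the finite sets of values $a$ and $\theta$ in $\mathcal R$, and let $r$ be the largest index. Fix a unit angle $\phi>0$ with $(W+1)\phi<90^\circ$. Replace the values $\theta\in\Theta$ by distinct values $\tilde\theta\in[0,W+1]$ such that
\[
\tan(\phi\tilde\theta)\in\mathbb Q,\qquad|\tilde\theta-\theta|\le\gamma/2,\qquad|\tilde\theta-\tilde\theta'|\le(1+\eps)|\theta-\theta'| .
\]
Partition $\Lip$ into finitely many cells of diameter at most $\gamma/2$. The \emph{type} of a family $(U_a)_{a\in A}$ lists the cell of each $U_a$. Let $N$ be the number of types.

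For a point $q=(q_1,q_2)$ with $q_1>0$, put $y(q,\theta)=q_2-q_1\tan(\phi\tilde\theta)$. The segment from $(0,y(q,\theta))$ to $q$ has direction $\phi\tilde\theta$. By van der Waerden's theorem, every $N$-coloring of $[M]=\{1,\dots,M\}$ contains a monochromatic arithmetic progression of any prescribed length if $M$ is large enough. As the tangents are rational, we obtain an integer $M$ and a finite set $Q$ of rational points with $q_1>0$, such that all $y(q,\theta)$ lie in $[M]$, and every $N$-coloring of $[M]$ is constant on $\{y(q,\theta):\theta\in\Theta\}$ for some $q\in Q$. All objects so far are constants of the reduction.

\step{The instance}
Let $H$ be an instance of Theorem~\ref{thm:FMW} for $k=\max\{3,N^M\}$. A \emph{word} is an element of $V(H)^r$. A \emph{comb} is a sequence of words $\sigma_1,\dots,\sigma_r$ such that for all $i<j$, the words $\sigma_i$ and $\sigma_j$ agree in their first $i-1$ letters, and their $i$th letters are adjacent in $H$.
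\begin{itemize}
\item For every word $\sigma$, every $y\in[M]$, and every $a\in A$, the class $P_1$ has a vertex $(\sigma,y,a)$ at the point $(0,y)$.
\item For every comb, every $q\in Q$, and every request in $\mathcal R$, the class $P_2$ has a vertex at $q$. For each triple $(i,a,\theta)$ of the request, it is joined to $(\sigma_i,y(q,\theta),a)$.
\end{itemize}
The instance is separated and has polynomial size. For now we allow vertices to share a position. The edge of a triple $(i,a,\theta)$ has direction $\phi\tilde\theta$.

\step{If $H$ is $3$-colorable}
Fix a proper coloring with colors $0,1,2$. For a word $\sigma$ whose letters have colors $x_1,\dots,x_r$, let $\delta(\sigma)=\eps\sum_jx_j4^{-j}$. Since $\sum_{j>i}2\cdot4^{-j}\le\frac23\cdot4^{-i}$, the numbers $\delta(\sigma_1),\dots,\delta(\sigma_r)$ form a delay vector for every comb. Scan the edge of a triple $(i,a,\theta)$ at time
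\[
(1+\eps)\,\phi\,\bigl(\theta-a+\delta(\sigma_i)\bigr).
\]
At a vertex of $P_1$, two scan times differ by $(1+\eps)\phi|\theta-\theta'|\ge\phi|\tilde\theta-\tilde\theta'|$. At a vertex of $P_2$, they differ by at least as much, by~\eqref{eq:request}. Hence $\OPT\le(1+\eps)^2\phi$.

\step{If $H$ is not $k$-colorable}
Then every $k$-coloring of the words has a monochromatic comb. This is clear for $r=1$. For $r>1$, by induction, the words with first letter $u$ contain a monochromatic comb of length $r-1$ with respect to their remaining letters; give $u$ its color. Two adjacent vertices $u,u'$ receive the same color. One word from the comb of $u$, followed by the comb of $u'$, is the desired comb.

Suppose that there is a scan cover $S$ of scan time at most $T\phi$. At every vertex, the pairs $(S(e)/\phi,\theta(e)/\phi)$ of its edges lie on the graph of a trajectory; fix one. For every word $\sigma$ and $y\in[M]$, the vertices $(\sigma,y,a)$ with $a\in A$ define a type. Color $\sigma$ by the list of its $M$ types, and take a monochromatic comb. Its common list is an $N$-coloring of $[M]$. So there is a point $q\in Q$ such that all pairs $(\sigma_i,y(q,\theta))$ have the same type.

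Let $(U_a)$ be a family of this type, chosen arbitrarily for $a\notin A$. For a request in $\mathcal R$, let $D$ be the trajectory of the vertex of $P_2$ that belongs to this request, our comb, and $q$. When the edge of $(i,a,\theta)$ is scanned, both $D$ and a trajectory in the cell of $U_a$ have the value $\tilde\theta$. Hence $(U_a)$ serves all of $\mathcal R$ within $\gamma$, which is impossible. Thus $\OPT>T\phi$.

\step{Distinct positions}
For a fixed order of the edges, the best scan time is the maximum of sums of fewer than $|E|$ angles. We move the vertices to distinct rational positions, changing each angle by at most $\eps\phi/|E|$ and keeping the classes separated. This needs only polynomially many bits and changes $\OPT$ by at most $\eps\phi$. By the choice of $T$ and $\eps$, a $C$-approximation distinguishes the two cases. Finally, scanning each edge at the time given by its direction shows $\OPT\le(W+1+\eps)\phi$, and $\phi$ may be arbitrarily small.
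\end{proof}

\section{Approximation Algorithms for Bipartite Graphs in 2D}\label{sec:alg}

Let $\Delta$ be the largest angle between two adjacent edges, so $\Delta\le\OPT$. We assume $\Delta>0$, as otherwise all edges can be scanned at time $0$. Like the algorithm of~\cite{FKK}, ours cut the directions into sectors. We sweep all sectors in parallel and insert pauses if they are too narrow.

\begin{lemma}\label{lem:sweep}
Let $0<d<p$ and $w=\max\{0,2d-p\}$. For $\theta\in\mathbb R$, define
\[
f(\theta)=x+w\Bigl\lfloor\frac{x}{p-d}\Bigr\rfloor,\qquad\text{where }x=\theta\bmod p\in[0,p).
\]
Then $|f(\theta)-f(\theta')|\ge|\theta-\theta'|$ whenever $|\theta-\theta'|\le d$. If $p\ge\frac32d$, then $0\le f<p+2w$.
\end{lemma}

\begin{proof}
Let $\theta'=\theta+\ell$ with $0\le\ell\le d$. If $(\theta,\theta']$ contains no multiple of $p$, then $f(\theta')-f(\theta)\ge\ell$. Otherwise it contains exactly one, and $x-x'=p-\ell\ge p-d$. Then $f(\theta)-f(\theta')\ge p-\ell+w\ge2d-\ell\ge\ell$. If $p\ge\frac32d$, then $x<3(p-d)$, so the floor is at most $2$.
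\end{proof}

\subsection{2-Approximation for Separated Instances}

\begin{theorem}\label{thm:sep}
There is a $2$-approximation algorithm for \msc on separated bipartite instances in 2D.
\end{theorem}

\begin{proof}
The directions can be represented by reals in an interval of length $180^\circ$. Then adjacent edges satisfy $\alpha(e,e')=|\theta(e)-\theta(e')|\le\Delta$. By Lemma~\ref{lem:sweep} with $d=\Delta$ and $p=2\Delta$, the map $S(e)=\theta(e)\bmod2\Delta$ is a scan cover. Its scan time is less than $2\Delta\le2\,\OPT$.
\end{proof}

By Theorem~\ref{thm:hard}, this constant cannot be improved unless $P=NP$.

\subsection{2.7-Approximation for All Bipartite Instances}

In general, the sector width has to divide $360^\circ$. For one range of parameters this is expensive, and we use a second lower bound.

\begin{lemma}\label{lem:split}
In polynomial time, one can compute $\lambda$ with $\Delta\le\lambda\le\OPT$ and a partition $E=E_1\cup E_2$, such that adjacent edges in the same part form an angle of at most $\lambda/2$.
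\end{lemma}

\begin{proof}
For $\nu\ge0$, consider the graph on $E$ that joins two adjacent edges if their angle exceeds $\nu$. For $\nu=\OPT/2$ it is bipartite, as we see by cutting an optimal schedule in the middle. Find the smallest $\nu$ for which it is bipartite; this is $0$ or one of the angles. Take a bipartition and $\lambda=\max\{\Delta,2\nu\}$.
\end{proof}

\begin{theorem}\label{thm:general}
For bipartite graphs in 2D, \msc can be approximated in polynomial time within a factor of $\min\{2.7,\;2+\OPT/120^\circ\}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:split}, and measure angles and times in units of $\lambda$. The circle of directions has length $L=360^\circ/\lambda$. Because $3/L\le\OPT/120^\circ$, it suffices to achieve scan time $\min\{2.7,\,2+3/L\}$. For $L\le3$ this minimum is $2.7$. The directions of any two adjacent edges have real representatives with $|\theta-\theta'|=\alpha(e,e')\le1$. If $L$ is a multiple of $p$, then the function $f$ of Lemma~\ref{lem:sweep} does not depend on the representative.

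\step{Case 1: $L\le2.7$}
We use the single full rotation of~\cite{FKK}, that is, $S(e)=\theta(e)\in[0,L)$.

\step{Case 2: $L\ge3$}
Let $k\ge2$ be the integer with $2k-1\le L<2k+1$. Apply Lemma~\ref{lem:sweep} with $d=1$ and $p=L/k\ge3/2$. Then $S(e)=f(\theta(e))$ is a scan cover of scan time at most
\[
p+2w=2+|p-2|\le2+1/k\le\min\{2.5,\;2+3/L\}.
\]

\step{Case 3: $2.7<L<3$}
Apply Lemma~\ref{lem:sweep} with $d=1/2$ and $p=L/3$. Then $w=1-p\in(0,0.1)$. Put $g=1/2-w$ and $T=5/2+2w<2.7$, and define
\[
S(e)=\begin{cases}f(\theta(e))&\text{for }e\in E_1,\\ T-f\bigl(g-\theta(e)\bigr)&\text{for }e\in E_2.\end{cases}
\]
All values lie in $[0,T]$. Adjacent edges in the same part are far enough apart in time by Lemmas~\ref{lem:sweep} and~\ref{lem:split}.

Consider adjacent edges $e\in E_1$ and $e'\in E_2$, with representatives $\theta,\theta'$ as above. Choose $u,u'\in(0,p]$ with $\theta\equiv-u$ and $g-\theta'\equiv-u'$ modulo $p$. Let $\rho(u)=u+w$ if $u>w$, and $\rho(u)=u$ otherwise. The floor in the definition of $f(\theta)$ is at most $2$, and it is at most $1$ if $u>w$, because then $p-u<2g$. Hence $f(\theta)\le1+w-\rho(u)$. The same holds for $g-\theta'$ and $u'$, so
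\[
S(e')-S(e)\ \ge\ \tfrac12+\rho(u)+\rho(u').
\]
We have $\theta'-\theta=g+u+u'+jp$ for some integer $j$.
\begin{itemize}
\item The case $j\ge1$ is impossible, because $g+p>1$.
\item If $j\in\{0,-1\}$, then $|g+jp|\le1/2$. So $|\theta'-\theta|\le1/2+u+u'\le S(e')-S(e)$.
\item If $j\le-2$, then $\theta'-\theta\ge-1$ gives $u+u'\ge2p-g-1=1/2-w>2w$. Thus $u$ or $u'$ exceeds $w$, and $S(e')-S(e)\ge\frac12+(\frac12-w)+w=1\ge|\theta'-\theta|$.
\end{itemize}
Hence $S$ is a scan cover.
\end{proof}

By the last part of Theorem~\ref{thm:hard}, the constant $2$ in $2+\OPT/120^\circ$ is best possible unless $P=NP$.

\section{Conclusion and Open Problems}

Assuming $P\ne NP$, the best approximation factor for \msc is exactly $2$ on separated bipartite instances in the plane. On all bipartite instances it lies between $2$ and $2.7$, and it tends to $2$ as the optimal scan time tends to zero.

We have not determined the factor for all bipartite instances. Our algorithm loses more than $2$ only because its sectors have to close up around the circle, whereas our reduction uses only a short arc of directions. Can directions that wind around the circle force a factor strictly above $2$? It would also be interesting to replace the compactness argument of Corollary~\ref{cor:finite} by explicit gadgets.

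\end{document}
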